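\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\F{\mathbb{F}}
\def\cO{\mathcal{O}} \def\al{\alpha} \def\ep{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{Lucas sequences with a square 12th or 9th term:\\ a proof by descent and quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Given coprime non-zero integers $P$ and $Q$, write $U_n=U_n(P,Q)$ for the Lucas sequence
\[ U_0=0,\qquad U_1=1,\qquad U_n=PU_{n-1}-QU_{n-2}\quad(n\geq2). \]
Cohn~\cite{Co} showed that the last square among the Fibonacci numbers $U_n(1,-1)$ is $U_{12}=144$. Ribenboim and McDaniel~\cite{RM} treated all odd $P,Q$ with $P^2-4Q>0$, but in the case $n=12$ were left with an unsolved Diophantine system. Bremner and Tzanakis~\cite{BT1} settled that case for all coprime $P,Q$, together with the case $n=9$, and in~\cite{BT2} they dealt with the other indices $n\leq12$. This paper gives a simpler proof of the main theorem of~\cite{BT1}. We write $\Box$ for the square of a {\em non-zero} rational number.

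\begin{theorem}[Bremner and Tzanakis]\label{main}
For coprime non-zero integers $P$ and $Q$:
\begin{itemize}
\item $U_{12}(P,Q)=\Box$ if and only if $(P,Q)=(1,-1)$;
\item $U_9(P,Q)=\Box$ if and only if $(P,Q)=(\pm2,1)$.
\end{itemize}
\end{theorem}

The proof in~\cite{BT1}, the only earlier one known to us, arrives in each case at a curve of genus~2 and applies the elliptic Chabauty method of Flynn and Wetherell~\cite{FW}. It uses Mordell--Weil groups over a quadratic and a cubic field, height estimates, and machine computation with $p$-adic power series. Bielliptic curves of this kind can now also be attacked by quadratic Chabauty, again by machine; see Bianchi and Padurariu~\cite{BP}.

The proof below needs only textbook facts about elliptic curves over $\Q$, and every calculation can be done by hand. There are two new steps. For $U_{12}$, the curve of genus~2 in~\cite{BT1} forgets that $P$ is itself a square. If we keep this condition, one factorization leads to $a^4+a^2m^2+m^4=3b^2$, a curve of rank~0. For $U_9$, we have to decide when the $x$-coordinate on a curve of rank~1 is a square or three times a square. We do so by carrying Cohn's quadratic residue argument over from the Fibonacci numbers to the multiples of a point. The initial factorizations, the two curves of section~\ref{u9} and the cubic field of section~\ref{cubic} all appear in~\cite{BT1}, but no result of that paper is assumed.

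\section{The Diophantine equations}\label{equations}
Since $U_{12}(\pm1,-1)=\pm144$ and $U_9(\pm2,1)=9$, only the ``only if'' statements need proof. We denote the $p$-adic valuation by $v_p$.

\subsection{The case $U_{12}$}\label{u12}
We have $U_{12}=PABCD$, where
\[ A=P^2-Q,\qquad B=P^2-2Q,\qquad C=P^2-3Q,\qquad D=P^4-4P^2Q+Q^2. \]
The five factors are prime to $Q$, and $D=B^2-3Q^2=AC-2Q^2$, so no prime $p>3$ divides two of them. Suppose that $U_{12}=\Box$. Then each factor is a square times one of $\pm1,\pm2,\pm3,\pm6$. Note also that if $PQ$ is even then $A,C,D$ are odd, while if $PQ$ is odd then $B\equiv3$ and $D\equiv2\pmod4$.

\subsubsection{$B$ prime to 3}
Here $v_2(A)$ and $v_2(CD)$ are even. This is clear if $PQ$ is even. If $PQ$ is odd, then $B$ is prime to 6 and $B\equiv3\pmod4$, so $B=-\Box\equiv7\pmod8$. Hence $Q\equiv1$ and $C\equiv2\pmod4$. Thus $v_2(CD)=2$, and $v_2(A)$ is even because $v_2(U_{12})$ is.

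Moreover $v_3(A)$ is even, since $3\mid A$ implies $3\nmid PBCD$. Therefore $A=\pm\Box$, and $CD=\pm\Box$ or $\pm3\Box$. So for some $\ep=\pm1$, either $ACD=\ep\Box$ or $CD=3\ep\Box$. Now
\[ ACD=(B^2-Q^2)(B^2-3Q^2),\qquad 9D=C^2+10CP^2-2P^4. \]
Taking $x=\ep B^2/Q^2$ in the first case, and $x=3\ep C/P^2$ in the second, we obtain a rational point with $y\neq0$ on, respectively,
\begin{align}
y^2&=x(x-\ep)(x-3\ep),\label{E1}\\
y^2&=x(x^2+30\ep x-18).\label{E2}
\end{align}
Section~\ref{isogeny} shows that there is no such point.

\subsubsection{$B$ divisible by 3}
Now $3\nmid PQ$, $v_3(D)=1$, and $A\equiv2$, $C\equiv1\pmod3$. Hence $A=-\Box$ or $2\Box$, and $C=\Box$ or $-2\Box$. If $A$ and $C$ were odd we would have $A<0<C$, contrary to $3A=2P^2+C$. So $PQ$ is odd, and $P=\pm\Box$. As $v_3(B)$ is odd and $B\equiv3\pmod4$, we have $B=3\Box$. Then $2A=P^2+B>0$ gives $A=2\Box$, and $v_2(D)=1$ forces $C=\Box$. Write
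\[ P=\pm a^2,\qquad A=2b^2,\qquad B=3c^2, \]
with $a,b,c$ positive integers; $a$ and $3c$ are odd and coprime. From $2C=3B-P^2$,
\[ \frac{3c-a^2}{2}\cdot\frac{3c+a^2}{2}=2\Box. \]
The two factors are coprime positive integers, and the first is $\equiv1\pmod3$. So it is a square $m^2$, and $3c=a^2+2m^2$. Substituting into $12b^2=3a^4+9c^2$ gives
\[ a^4+a^2m^2+m^4=3b^2. \]
Thus $(x,y)=(3m^2/a^2,\,9mb/a^3)$ lies on
\begin{equation}\label{E3}
y^2=x(x^2+3x+9).
\end{equation}
By section~\ref{isogeny}, $x=3$. Then $c=a^2$, so $B=3P^2$ and $Q=-P^2$. Coprimality and the sign of $U_{12}$ leave only $(P,Q)=(1,-1)$.

\subsection{The case $U_9$}\label{u9}
With $A=P^2-Q$ as before, $U_9=AF$, where
\[ F=P^6-6P^4Q+9P^2Q^2-Q^3=A^3+6A^2P^2-9AP^4+3P^6. \]
Since $\gcd(A,F)$ divides 3, the equation $U_9=\Box$ gives $A=\delta\Box$ and $F=\delta\Box$ with $\delta\in\{\pm1,\pm3\}$. If $3\mid A$ then $F\equiv3\pmod9$, so $\delta\neq-3$.

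If $\delta=-1$, then $x=-A/P^2$ gives a finite rational point on
\begin{equation}\label{E4}
y^2=x^3-6x^2-9x-3,
\end{equation}
the right side being $-F/P^6$. Section~\ref{cubic} shows that there is none.

If $\delta=1$ or $3$, then $x=3P^2/A$ gives a rational point on
\begin{equation}\label{E5}
E:\quad y^2=x^3-9x^2+18x+9=(x-6)^3+9(x-5)^2,
\end{equation}
the right side being $9F/A^3$. For this point $x=3\Box$ or $x=\Box$. We prove in section~\ref{points} that this forces $x=3$ or $x=4$. The first value means $Q=0$. The second means $P^2=4Q$, that is, $(P,Q)=(\pm2,1)$.

\section{The Mordell--Weil groups}\label{MW}
We now find the rational points of the curves (\ref{E1})--(\ref{E5}), all of which have good reduction at every prime $p>3$. Besides Mordell's theorem, we use the following standard facts about an elliptic curve $y^2=g(x)$, with $g\in\Z[x]$ a monic cubic.
\begin{itemize}
\item[(a)] Reduction modulo an odd prime of good reduction is a homomorphism, injective on the rational torsion. For any prime $p$, the rational points with $v_p(x)<0$ form, together with $\cO$, a subgroup, and they satisfy $v_p(x)=-2k$, $v_p(y)=-3k$ with $k\geq1$. See \cite[Chapters II, IV and Appendix A]{ST}.
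\item[(b)] Let $S(a,b)$ be the set of squarefree $d\mid b$, of either sign, for which
\begin{equation}\label{quartic}
w^2=du^4+au^2v^2+(b/d)v^4
\end{equation}
is solvable in integers with $\gcd(u,v)=1$. If $g=x(x^2+ax+b)$, then $S(a,b)$ and $S(-2a,a^2-4b)$ are groups under multiplication modulo squares, and the product of their orders is $2^{r+2}$, where $r$ is the rank. See \cite[Chapter III]{ST}.
\item[(c)] If $g$ is irreducible with root $\theta$, then a rational point $(x,y)$ is twice a rational point if and only if $x-\theta$ is a square in $\Q(\theta)$. See \cite[\S15]{Ca}.
\end{itemize}

\subsection{The curves (\ref{E1}), (\ref{E2}) and (\ref{E3})}\label{isogeny}
Two remarks restrict $d$ in (\ref{quartic}). First, if $b>0$ and either $a<0$ or $a^2<4b$, then $d>0$. Second, if $a^2-4b=3\Box$, then
\[ 4dw^2=(2du^2+av^2)^2-(a^2-4b)v^4 \]
shows that $d$ is a norm from $\Q(\sqrt3)$, so that $d\equiv1\pmod3$ or $d\equiv6\pmod9$. This gives the following inclusions.
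\begin{center}
\begin{tabular}{|l|l|l|}\hline
curve & $S(a,b)$ & $S(-2a,a^2-4b)$\\ \hline
(\ref{E1}), $\ep=1$ & $S(-4,3)\subseteq\{1,3\}$ & $S(8,4)\subseteq\{1,-2\}$\\
(\ref{E1}), $\ep=-1$ & $S(4,3)\subseteq\{\pm1,\pm3\}$ & $S(-8,4)=\{1\}$\\
(\ref{E2}) & $S(30\ep,-18)\subseteq\{1,-2,-3,6\}$ & $S(-60\ep,972)\subseteq\{1,2,3,6\}$\\
(\ref{E3}) & $S(3,9)\subseteq\{1,3\}$ & $S(-6,-27)\subseteq\{\pm1,\pm3\}$\\ \hline
\end{tabular}
\end{center}
By (b), all the ranks are 0 once we exclude one element from each four-element set in the last two rows.
\begin{itemize}
\item $-3\notin S(30,-18)$: we have $-3u^4+30u^2v^2+6v^4\equiv-3(u^2+v^2)^2\equiv6\pmod9$.
\item $-3\notin S(-30,-18)$: we have $-3u^4-30u^2v^2+6v^4\equiv5$ or $6\pmod8$.
\item $6\notin S(-60,972)$: the quartic $6(u^2-5v^2)^2+12v^4$ is $2\bmod4$ or $12\bmod16$.
\item $6\notin S(60,972)$: the quartic $6u^2(u^2+10v^2)+162v^4$ has 3-adic valuation 1 or 3, unless $9\mid u$, when it is $2\cdot81\bmod243$.
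\item $3\notin S(-6,-27)$: the quartic $3(u^2-v^2)^2-12v^4$ is $3\bmod4$ or $20\bmod32$.
\end{itemize}
Over $\F_5$ the curves (\ref{E1}), (\ref{E2}), (\ref{E3}) have $4$, $2$, $4$ points respectively. By (a), their finite rational points are therefore those with $y=0$, together with $(3,\pm9)$ on (\ref{E3}). This completes the case $U_{12}$.

\subsection{The curves (\ref{E4}) and (\ref{E5})}\label{cubic}
Let $L=\Q(\al)$, where $\al^3-3\al-1=0$, be the cyclic cubic field of discriminant 81. In it 3 is totally ramified and 2 is inert. The Minkowski bound is 2, so the class number is 1. At the real roots $\al\approx1.88,\,-0.35,\,-1.53$, the units $-1$, $\al$, $1+\al$ have independent sign patterns, so every totally positive unit is a square.

The cubics in (\ref{E4}) and (\ref{E5}) are irreducible, with discriminants $3^4$ and $3^6$, and with roots $\theta=\al^2+2\al$ and $\theta=5-\al-\al^2$ respectively. So each real locus consists of an oval and an unbounded branch, the latter a subgroup of index~2. We claim that on both curves {\em every rational point of the unbounded branch is twice a rational point}.

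Write the point as $(m/e^2,n/e^3)$ with $\gcd(m,e)=1$. Then $m-\theta e^2$ is totally positive, of norm $n^2$. A prime ideal not above 3 divides at most one of its three conjugates, and so occurs in it to an even power. The prime above 3 also occurs to an even power, namely $v_3(n^2)$. Hence $m-\theta e^2$ is a square in $L$, and (c) proves the claim.

Consider any finite rational point $(m/e^2,n/e^3)$ of (\ref{E4}). It satisfies
\[ n^2+3e^6=m(m^2-6me^2-9e^4). \]
Modulo 9 we see that $3\nmid m$. It follows that $m\equiv1\pmod3$, and that the factors on the right are coprime. A prime $\equiv2\pmod3$ is inert in $\Q(\sqrt{-3})$, so it divides the left side, and hence $m$, to an even power. Thus $|m|\equiv1\pmod3$, and so $m>0$. But the oval lies in $x<0$. By the claim, every rational point of (\ref{E4}) is divisible by 2, so the rank is 0. There are 3 points over $\F_5$ and 7 over $\F_7$, so $\cO$ is the only rational point.

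On the curve $E$ of (\ref{E5}) we have the points
\[ T=(6,3),\qquad Z=(0,3),\qquad Z+T=(3,-3),\qquad Z-T=(4,1). \]
The point $T$ has order 3, and it generates the torsion, since $E$ has 9 points over $\F_5$ and 15 over $\F_{13}$. The oval lies in $-1<x<5$ and contains $Z$. By the claim, $2E(\Q)$ has index 2, so the rank is 1.

To find a generator we use a familiar device (compare the exercises to \cite[Chapter IX]{Si}). A generator $G$ modulo torsion must lie on the oval. One of the integer points $Z$, $Z\pm T$ is a multiple of $G$, so $G$ is an integer point by (a). At $x=0,1,2,3,4$ the cubic takes the values $9,19,17,9,1$, so $\pm G$ is one of $Z$, $Z\pm T$. Therefore
\begin{equation}\label{basis}
E(\Q)=\langle Z\rangle\oplus\langle T\rangle .
\end{equation}

\section{Finding all points on (\ref{E5}) under the square condition}\label{points}
\subsection{Description of the method}\label{method}
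One task remains from section~\ref{u9}.

\medskip\noindent
{\bf Problem:} Find all $N\in E(\Q)$ with $x(N)=\lambda\Box$, where $\lambda=1$ or $3$.

\medskip\noindent
If such a point is congruent modulo a prime $p>3$ to an integer point $N_1$, then $\lambda x(N_1)$ is a square modulo $p$. As in Cohn~\cite{Co}, we get a contradiction by letting the modulus depend on the unknown solution. Cohn's modulus depends on the power of 2 dividing a difference of indices; ours depends on the power of 3. The primes are supplied by the following statement.

\begin{lemma}
Let $M\neq\cO$ be a multiple of $3Z$.
\begin{itemize}
\item[\rm(i)] For each $T'\in\{T,-T\}$ there is a prime $p>3$ with $\left(\frac3p\right)=-1$ and $M\equiv T'\pmod p$.
\item[\rm(ii)] There is a prime $p>3$ with $\left(\frac6p\right)=-1$ and $M\equiv T$ or $-T\pmod p$.
\end{itemize}
\end{lemma}

\subsection{Proof of the Lemma}
The substitution $(a:b:c)=(15-3x+y:15-3x-y:6)$, which is invertible modulo every $p>3$, takes $E$ to
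\begin{equation}\label{sym}
(a+b+c)^3=36abc,
\end{equation}
with $\cO=(1:-1:0)$, $T=(0:-1:1)$, $-T=(-1:0:1)$ and $Z=(3:2:1)$. Put
\begin{gather*}
r=a^2b+b^2c+c^2a-3abc,\qquad s=ab^2+bc^2+ca^2-3abc,\\
q=a^2+b^2+c^2-ab-bc-ca.
\end{gather*}
Then multiplication by 3 on (\ref{sym}) is given by
\begin{equation}\label{triple}
(a:b:c)\longmapsto(r^3:s^3:abc\,q^3).
\end{equation}
This formula goes back in essence to Sylvester and Cayley (see~\cite{Cay}), and is quickly verified. The polynomial identity $r^3+s^3+abc\,q^3=(a+b+c)qrs$ shows that (\ref{triple}) maps the curve to itself. It fixes $\cO$, so it is an endomorphism. At $\cO$ the function $t=1+b/a$ is a local parameter, and $c/a=O(t^3)$. Hence $s/r=t-1+O(t^3)$, and $1+s^3/r^3=3t+O(t^2)$. In characteristic 0 an endomorphism is determined by its derivative at $\cO$ \cite[III.4--5]{Si}, so (\ref{triple}) is multiplication by 3.

We show by induction that for every $j\geq1$ the point $3^jZ$ has integer coordinates $(a:b:c)$, without common factor, such that
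\begin{equation}\label{cong}
a\equiv-b\equiv\pm5\pmod{12},\qquad c\equiv6\pmod{12},\qquad ab\equiv11\pmod{24}.
\end{equation}
This holds for $3Z=(343:125:162)$. Assume it for $3^jZ$. Modulo 24 we have $a^2\equiv b^2\equiv1$, $c^2\equiv12$ and $3abc\equiv c$, whence
\[ r^3\equiv r\equiv b+12,\qquad s^3\equiv s\equiv a+12\pmod{24}. \]
As $q$ is odd, the triple in (\ref{triple}) again satisfies (\ref{cong}). A prime $p$ dividing both $r$ and $s$ would exceed 3 and divide $s-r=(a-b)(b-c)(c-a)$. By cyclic symmetry we may suppose $a\equiv b\pmod p$. Then $r\equiv a(a-c)^2$, so $a\equiv b\equiv0$ or $a\equiv b\equiv c$. In either case (\ref{sym}) makes $p$ divide all of $a,b,c$, a contradiction. The induction is complete.

Now write $M=k\cdot3^jZ$ with $j\geq1$ and $3\nmid k$, and let $3^jZ=(a:b:c)$ as above. By (\ref{sym}), the point $3^jZ$ reduces to $T$ modulo each prime factor of $a$, and to $-T$ modulo each prime factor of $b$. So $M$ reduces to $kT$ and $-kT$ respectively, and these are $T$ and $-T$ in some order. By (\ref{cong}) and quadratic reciprocity, the Jacobi symbols satisfy
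\[ \left(\frac{3}{|a|}\right)=\left(\frac{3}{|b|}\right)=\left(\frac{6}{|ab|}\right)=-1. \]
Suitable prime factors of $a$, of $b$ and of $ab$ therefore give (i) and (ii). \qed

\subsection{Equation (\ref{E5})}
Let $N$ be a solution of the Problem. By (\ref{basis}), after replacing $N$ by $-N$ if necessary,
\[ N=N_0+M,\qquad N_0\in\{\cO,\ T,\ Z,\ Z+T,\ Z-T\},\qquad M\in\langle3Z\rangle. \]
Suppose that $M=(x,y)\neq\cO$. Since $3Z=(19/9,109/27)$, fact (a) gives $v_3(x)=-2k$ and $v_3(y)=-3k$ with $k\geq1$. If $N_0=(x_0,y_0)$ is finite and $g$ is the cubic in (\ref{E5}), the addition law reads
\[ x(N)-x_0=\frac{g'(x_0)(x-x_0)+2y_0^2-2y_0y}{(x-x_0)^2}. \]
Hence, 3-adically, $x(N)\equiv x_0\pmod3$, and $x(N)\equiv x_0\pmod9$ if $3\mid y_0$. There are three cases.

(1) $N_0=T$. Then $x(N)\equiv6\pmod9$, so $x(N)$ is neither $\Box$ nor $3\Box$.

(2) $N_0=\cO$. Then $v_3(x(N))$ is even, so $\lambda=1$. But $x(N)\equiv6$ modulo the prime in part (ii) of the Lemma, and 6 is a non-residue.

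(3) $N_0\in\{Z,Z+T,Z-T\}$. If $N_0=Z+T$, then $x(N)\equiv3\pmod9$, so $\lambda=3$. If $N_0=Z-T$, then $x(N)\equiv1\pmod3$, so $\lambda=1$. Put
\[ N_1=Z+T\ \text{ if }\lambda=1,\qquad N_1=Z-T\ \text{ if }\lambda=3. \]
Then $N_1\neq N_0$, so $N_1-N_0=\pm T$. Part (i) of the Lemma gives a prime $p$ with $\left(\frac3p\right)=-1$ and $N\equiv N_1\pmod p$. But $\lambda x(N_1)$ is 3 or 12, a non-residue modulo $p$.

Each case is impossible, so $M=\cO$. Then $x(N)\in\{6,0,3,4\}$, and only the last two values are of the form $\lambda\Box$.

\medskip\noindent
{\bf Conclusion.} A rational point of (\ref{E5}) with $x=\Box$ or $x=3\Box$ has $x=4$ or $x=3$. By section~\ref{u9}, $U_9(P,Q)=\Box$ forces $(P,Q)=(\pm2,1)$, and Theorem~\ref{main} is proved.

\end{document}
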